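\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title{Hurwitz cycles and the gonality locus of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarasca computed the class in $\Mbar_{2k}$ of the closure of the locus of $k$-gonal curves by means of eighteen types of test surfaces. We give a shorter proof of his formula. A splitting formula for Hurwitz cycles expresses most of the coefficients through three consecutive Catalan numbers. The others follow from one push-forward and two vanishings.
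\end{abstract}

\maketitle

The curves of genus $g=2k$ carrying a pencil of degree $k$ form a Brill-Noether locus $\M^1_{2k,k}$ of codimension two in $\M_g$. The class of its closure was found by Tarasca \cite{Tar13} for all $k\geq 3$. He expands it in Edidin's basis of $R^2(\Mbar_g)$ (\cite{Edi92}) and intersects with eighteen types of surfaces, called (S1)--(S18). This gives a linear system of order about $g^2/4$, whose right-hand sides are sums of products of Castelnuovo-type numbers. The system must then be shown to be non-singular, and solved for every $k$. We know of no other proof of the formula. The localization procedure of Faber and Pandharipande \cite{FP05} determines the class for any given $k$, but only recursively.

In this note we derive the coefficients directly. They are simplest when $\kappa_1^2$ is replaced by $\lambda^2$ and a few redundant generators are allowed (the notation is explained in \S\ref{generators}). For $k=3$ the result reads as follows.

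\begin{thm}[Tarasca]
In $R^2(\Mbar_6)$ one has
\begin{align*}
\left[\Mbar^1_{6,3}\right]_Q ={}& 41\lambda^2-4\kappa_2-9\lambda\delta_0+150\lambda^{(1)}+64\lambda^{(2)}+6\lambda^{(3)}-24\lambda^{(4)}-26\lambda^{(5)}\\
&+26\omega^{(1)}+2\omega^{(2)}-18\omega^{(3)}-14\omega^{(4)}+4\omega^{(5)}\\
&+\delta_{00}+3\delta_{01}+3\delta_{02}-6\delta_{04}-15\delta_{05}+2\theta_1-2\theta_2\\
&+10\delta_{11}+12\delta_{12}+6\delta_{13}-8\delta_{14}+18\delta_{22}+18\delta_{23}.
\end{align*}
\end{thm}

\noindent This is the first case of the general formula. Put
\[
c:=\frac{2^{k-6}(2k-7)!!}{3\,(k!)},\qquad\text{where } (-1)!!=1.
\]

\begin{thm}[Tarasca]
\label{main}
For $g=2k\geq 6$ one has in $R^2(\Mbar_g)$
\begin{align*}
\frac1c\left[\Mbar^1_{2k,k}\right]_Q ={}& 36(3g^2+6g+20)\lambda^2-6g(g+10)\kappa_2-36g^2\lambda\delta_0+6g(g-2)\delta_{00}\\
&+\sum_{i+j=g}\Big(72j\big((3g+10)(j+1)-3g^2\big)\lambda^{(i)}+36gj(i-3)\,\delta_{0j}\Big)\\
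&+\sum_{i+j=g}\Big(6(j-i)(10ij+g+10)-36ij(5ij-7g+5)\Big)\omega^{(i)}\\
&+\sum_{i\leq j,\ i+j<g}72ij\big(5(i+1)(j+1)+3g(g-i-j-4)\big)\delta_{ij}\\
&-\sum_{i<j,\ i+j=g-1}12ij(5ij-6g+10)\,\theta_i ,
\end{align*}
where $i,j\geq 1$ in all the sums.
\end{thm}

In \S\ref{edidin} we rewrite this in Edidin's basis and obtain the statement of \cite{Tar13} in its original form.

The proof rests on one geometric fact: along a separating node, a Hurwitz cycle splits as a sum of products of Hurwitz cycles (Proposition \ref{splitting}). This is the only place where a multiplicity is computed. It implies that, on each divisor of reducible curves, the K\"unneth component of our class in $H^2\otimes H^2$ is a sum of products of pointed Brill-Noether divisors. It also yields the classes of those divisors. When they are arranged in a generating polynomial by the characters of $SL_2$, the sum is evaluated by orthogonality. What this K\"unneth component does not see is fixed by a first-order recursion and by two kinds of surfaces on which the class vanishes. No matrix has to be inverted, and all the computations are done by hand.

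Like \cite{Tar13}, we use admissible covers and the theorem of \cite{FP05} that the class is tautological. We also use that the general $k$-gonal curve has a single pencil of degree $k$. The only Brill-Noether classes that we quote are the hyperelliptic and the Weierstrass divisor in genus $3$.

Several ideas come from earlier work. Determining a Brill-Noether class from its pull-backs to smaller moduli spaces is the method of Eisenbud and Harris \cite{EH87}. The splitting formula is a cycle-theoretic form of the local analysis of Harris and Mumford \cite{HM82}; general algorithms for such pull-backs are given in \cite{SvZ20} and \cite{Lia21}. The divisor classes derived in \S\ref{divisors} are known (\cite{HM82}, \cite[Thm.~4.5]{Log03}; see also \cite{EH89}, \cite{FT16}), and Laurent polynomials are used in a related way to count pencils in \cite{Lia23}. The two kinds of surfaces that we keep are (S15) and (S18) of \cite{Tar13}, which go back to Faber \cite{Fab90}.

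\setcounter{tocdepth}{1}
\tableofcontents

\section{Generators for \texorpdfstring{$R^2(\Mbar_g)$}{R2(Mbar g)}}
\label{generators}

We work with stacks over $\mathbb{C}$ and with rational coefficients, so the class of a locus is always its $Q$-class. Throughout, $g=2k\geq 6$, and $h$ denotes a variable genus. The $\kappa$ classes are those of Arbarello and Cornalba: if $\pi$ forgets a point with cotangent class $\psi$, then $\kappa_2=\pi^*\kappa_2+\psi^2$.

On $\Mbar_{h,1}$ let $\beta_0$ be the divisor of curves with a non-separating node. For $1\leq j<h$ let $\beta_j$ be the divisor of curves with a separating node whose \emph{unmarked} side has genus $j$. We set
\[
\beta_h:=-\psi,\qquad \beta_j:=0\quad\text{for } j>h.
\]
By \cite{AC87} and \cite{AC98}, the classes $\lambda,\beta_0,\dots,\beta_h$ span $A^1(\Mbar_{h,1})=H^2(\Mbar_{h,1})$, and form a basis if $h\geq 3$. If $h=2$ the only relation is $10\lambda=\beta_0+2\beta_1$. If $h=1$ then $\psi=\lambda=\beta_0/12$, and this class has degree $1/24$.

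For $1\leq i\leq g-1$ consider the gluing maps
\[
\xi_i\colon \Mbar_{i,1}\times\Mbar_{g-i,1}\to\Mbar_g,\qquad \xi_0\colon\Mbar_{g-1,2}\to\Mbar_g,
\]
and put
\[
\lambda^{(i)}:=\xi_{i*}(\lambda\times 1),\qquad \omega^{(i)}:=\xi_{i*}(\psi\times 1),\qquad \omega^{(0)}:=\tfrac12\,\xi_{0*}(\psi_1+\psi_2).
\]
The closed strata of codimension two have the following classes and general members:
\begin{itemize}
\item $\delta_{00}$: an irreducible curve with two nodes;
\item $\delta_{0j}$, for $1\leq j\leq g-1$: a smooth curve of genus $j$ joined at one point to an irreducible one-nodal curve;
\item $\delta_{ij}$, for $1\leq i\leq j$ and $i+j<g$: a chain of three smooth curves whose ends have genera $i$ and $j$;
\item $\theta_i$, for $1\leq i\leq k-1$: smooth curves of genera $i$ and $g-1-i$ meeting twice.
\end{itemize}
The tautological ring is spanned by strata decorated with $\kappa$ and $\psi$ classes (\cite[Prop.~11]{GP03}). Mumford's formula $\kappa_1=12\lambda-\delta+\sum\psi_s$, where $\delta$ is the total boundary, lets us replace $\kappa_1$ by $\lambda$ at each vertex. Hence $R^2(\Mbar_g)$ is spanned by
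\begin{equation}
\label{gens}
\lambda^2,\quad \kappa_2,\quad \lambda\delta_0,\quad \lambda^{(1)},\dots,\lambda^{(g-1)},\quad \omega^{(0)},\dots,\omega^{(g-1)},\quad \delta_{ij},\quad \theta_i.
\end{equation}
The relations in genus $1$ and $2$ give
\begin{equation}
\label{rels}
\lambda^{(1)}=\omega^{(1)}=\tfrac1{12}\delta_{0,g-1},\qquad 10\lambda^{(2)}=\delta_{0,g-2}+2\delta_{1,g-2}.
\end{equation}

We pull these classes back along gluing maps by the standard \emph{restriction rule} (\cite[Appendix A, (11)]{GP03}). One sums over the ways of realizing each edge of the stratum either as a node inside one of the factors, or as one of the glued nodes. An edge of the second kind contributes $-\psi'-\psi''$, where $\psi',\psi''$ are the cotangent classes of the two branches. The classes $\lambda$ and $\kappa_2$ are additive over the vertices.

\section{On mixed K\"unneth components}
\label{kunneth}

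For $\alpha\in R^2(\Mbar_g)$ and $1\leq h\leq g-1$, let $\mu_h(\alpha)$ be the K\"unneth component of $\xi_h^*\alpha$ in $H^2(\Mbar_{h,1})\otimes H^2(\Mbar_{g-h,1})$. If $\gamma,\gamma'$ are among the symbols $\lambda,\beta_0,\beta_1,\dots$, we write $\gamma\odot\gamma':=\gamma\otimes\gamma'+\gamma'\otimes\gamma$.

\begin{prop}
\label{mixed}
\textup{(i)} The map $\mu_h$ kills $\kappa_2$, $\omega^{(0)}$ and all the $\theta_i$. On the other classes in \eqref{gens} it is given by
\begin{align*}
\lambda^2&\mapsto\lambda\odot\lambda, & \lambda\delta_0&\mapsto\lambda\odot\beta_0, & \lambda^{(g-j)}&\mapsto\lambda\odot\beta_j,\\
\delta_{ii}&\mapsto\beta_i\otimes\beta_i, & \delta_{ij}&\mapsto\beta_i\odot\beta_j\quad (i<j), & \omega^{(i)}&\mapsto-\beta_i\odot\beta_{g-i}.
\end{align*}

\textup{(ii)} If $\mu_h(\alpha)=0$ for all $h$, then there are rational numbers $u,w_0,f_i,t_i$ with $f_{g-i}=-f_i$ such that
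\[
\alpha=u\,\kappa_2+w_0\,\omega^{(0)}+\sum_{i=1}^{g-1}f_i\,\omega^{(i)}+\sum_{i=1}^{k-1}t_i\,\theta_i .
\]
\end{prop}

\begin{proof}
(i) Apply the restriction rule and keep the terms of degree one on each factor. An edge whose side facing away from the other factor has genus $j$ gives $\beta_j$. By the convention on $-\psi$, this includes the case of the glued node. The two edges of $\theta_i$ must lie in the same factor, and so must the edge and the decoration of $\omega^{(0)}$. For $i\geq 1$, the class $\omega^{(i)}$ has a mixed term only when its edge is the glued node, and that term is $-\psi\otimes\psi$. This is the stated formula, because $\beta_i\otimes\beta_{g-i}$ equals $\psi\otimes\psi$ for $i=h$ and vanishes otherwise.

(ii) By \eqref{rels} we can write $\alpha$ without using $\lambda^{(1)}$, $\lambda^{(2)}$ and $\delta_{0,g-1}$. For $h=3$ both factors have genus at least $3$. So $\mu_3(\alpha)=0$ forces the coefficients of $\lambda^2$, $\lambda\delta_0$ and $\lambda^{(3)},\dots,\lambda^{(g-1)}$ to vanish. For $2\leq h\leq g-2$ the nonzero $\beta$'s are independent on both factors. Taking $h=\max(i,2)$, we see that $\delta_{ij}$ has coefficient zero whenever $i\leq j\leq g-2$. Now $\alpha$ has the displayed shape, and $0=\mu_h(\alpha)=-(f_h+f_{g-h})\,\psi\otimes\psi$ for all $h$.
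\end{proof}

\section{Hurwitz cycles}
\label{hurwitz}

Let $2h-2+n>0$, and let $\ba=(a_1,\dots,a_n)$ be a sequence of positive integers. We denote by $\Hbar_{h,d}(\ba)$ the stack of admissible covers $f\colon X\to P$ of degree $d$ of the following kind. The curve $X$ is connected of genus $h$, and $P$ has genus $0$. There are $n$ marked points on $X$, where $f$ has ramification indices $a_1,\dots,a_n$. Apart from these and from the nodes, $f$ is ramified only at
\[
b=2h-2+2d-\sum_s (a_s-1)
\]
unordered points of simple ramification. We call these $n+b$ points of $X$ \emph{special}. Their images are distinct and make $P$ stable. We need the following facts (\cite[\S4]{HM82}; see \cite{Moc95} and \cite{ACV03} for the stack).

\begin{enumerate}
\item[(H1)] $\Hbar_{h,d}(\ba)$ is a proper Deligne-Mumford stack of pure dimension $n+b-3$, in which the covers with smooth source are dense. Each pointed target has finitely many covers.
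\item[(H2)] Suppose that $P$ has one node, and that the nodes of $X$ have indices $m_1,\dots,m_l$. Then the deformation space of $f$ is the product of a smooth germ and $\{\tau_1^{m_1}=\dots=\tau_l^{m_l}\}$, where $\tau_1,\dots,\tau_l$ are the smoothing parameters of the nodes of $X$.
\end{enumerate}

Stabilizing the marked source gives a map $\sigma\colon\Hbar_{h,d}(\ba)\to\Mbar_{h,n}$. The class $\sigma_*[\Hbar_{h,d}(\ba)]$ has codimension
\begin{equation}
\label{codim}
r=3h-b,
\end{equation}
so $r$ determines $d$. We call this class $H^r_h(\ba)$, with the value zero if there are no such covers. We put $H_h(\ba):=\sum_{r\geq0}H^r_h(\ba)$, and omit $\ba$ when $n=0$.

The image of $\Hbar_{g,k}$ is the irreducible locus $\Mbar^1_{2k,k}$ (\cite{Ful69}, \cite{HM82}), whose general member has exactly one pencil of degree $k$ (\cite{AC81}). Moreover all the classes $\sigma_*[\Hbar_{h,d}(\ba)]$ are tautological (\cite[Prop.~1]{FP05}). Thus
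\begin{equation}
\label{taut}
\left[\Mbar^1_{2k,k}\right]_Q=H^2_g\in R^2(\Mbar_g).
\end{equation}
For the forgetful map $\pi\colon\Mbar_{h,1}\to\Mbar_h$ we have
\begin{equation}
\label{forget}
\pi^*H^1_h=H^1_h(1),\qquad \pi_*H^2_h(2)=(3h-1)H^1_h .
\end{equation}
Indeed, it is enough to look at covers with smooth source. In the first case we mark a general point of the source. In the second we mark one of its $3h-1$ ramification points.

\begin{prop}
\label{splitting}
Let $\xi\colon\Mbar_{h_1,n_1+1}\times\Mbar_{h_2,n_2+1}\to\Mbar_{h,n}$ be a gluing map, and let $\ba_1,\ba_2$ be the corresponding parts of $\ba$. Then
\[
\xi^*H_h(\ba)=\sum_{m\geq1}H_{h_1}(\ba_1,m)\times H_{h_2}(\ba_2,m).
\]
\end{prop}

\begin{proof}
Fix $d$, and let $F$ be the fiber product of $\xi$ and $\sigma$. It parametrizes covers together with a decomposition of the stabilized source at a node. Locally it is cut out in $\Hbar_{h,d}(\ba)$ by the smoothing parameter of that node. By (H1) it has pure dimension $n+b-4$, and $\xi^*\sigma_*[\Hbar_{h,d}(\ba)]$ is the push-forward of $[F]$.

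Let $f\colon X\to P$ be a general point of a component of $F$ with nonzero push-forward. By (H1), $P$ has exactly two components $P_1$ and $P_2$. Choose a node $q$ of $X$ which induces the given decomposition. Let $X_1$ and $X_2$ be the components through $q$, with $X_\nu$ on the side of genus $h_\nu$ and lying over $P_\nu$.

\emph{Each $X_\nu$ contains at least two special points.} Otherwise $X_\nu\to P_\nu$ is branched at most over the node and one other point, so it has the form $z\mapsto z^e$. Then $q$ is the only node on $X_\nu$. One side of $q$ is therefore a rational curve with at most one marking, which contradicts the stability of the corresponding factor.

\emph{No other component contains a special point.} Suppose that $Y\neq X_\nu$ lies over $P_\nu$ and contains one. Identify $P_\nu$ with $\PP^1$ so that the node is $\infty$. Replace $f|_Y$ by $f|_Y+s$, with $s\in\mathbb{C}$ small, and leave $f$ unchanged on the other components. This is a family of admissible covers with constant marked source. Its pointed target varies in moduli, since the node and the images of two special points of $X_\nu$ stay fixed while a fourth point moves. So our component of $F$ maps to the product with positive-dimensional fibers, a contradiction.

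Every other component is thus unramified away from the node of $P$, hence is a rational tail of degree one. Since $q$ is separating, $X_1$ and $X_2$ meet only at $q$. Therefore $f$ is determined by the two covers $X_\nu\to P_\nu$. They lie in $\Hbar_{h_\nu,d_\nu}(\ba_\nu,m)$, where $m$ is the index at $q$ and $d_1+d_2-m=d$.

Conversely, given two such covers with smooth source, we glue them at the last marking and attach a tail of degree one at each remaining point of the two glued fibers. The two constructions are mutually inverse, on isomorphism classes and on automorphisms. At a glued cover the indices of the nodes are $m,1,\dots,1$. By (H2) the deformation space is smooth, and the smoothing parameter of $q$ is a coordinate on it. Hence $F$ is reduced there, and each product occurs with multiplicity one. Summing over $d$ gives the formula.
\end{proof}

In particular, attaching a fixed curve at a marked point pulls a Hurwitz cycle back to a linear combination of Hurwitz cycles of the same codimension. In low genus these are easy to list.

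\begin{lem}
\label{low}
\textup{(i)} $H^1_0(\ba)=0$ and $H^2_1(a_1,a_2)=0$.

\textup{(ii)} $H_1(a)$ equals $1$ if $a=2$, and $0$ otherwise.

\textup{(iii)} $H^0_1(a_1,a_2)$ equals $1$ if $|a_1-a_2|=1$, and $0$ otherwise.
\end{lem}

\begin{proof}
In genus $0$, \eqref{codim} gives $r\leq 0$. In genus $1$ we have $d\geq2$ and $a_s\leq d$. With one marking $p$ we get $r=2+a-2d$. This is negative unless $a=d=2$, and then the pencil is $|2p|$.

With two markings we get $r=1-(d-a_1)-(d-a_2)\leq 1$, and $r=0$ means $\{a_1,a_2\}=\{d,d-1\}$. Say $a_1=d$. On a general $(E,p_1,p_2)$ the cover is given by a function with divisor $(d-1)p_2+y-dp_1$, and by Abel's theorem there is exactly one such $y$. The remaining branching is simple, because covers with fewer than five branch points depend on at most one parameter.
\end{proof}

\section{Pointed Brill-Noether divisors}
\label{divisors}

\subsection{A generating polynomial}

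Let $\chi_a\in\QQ[x]$ be the character of the $a$-dimensional irreducible representation of $SL_2$, written as a polynomial in the trace $x$. Thus $\chi_0=0$, $\chi_1=1$ and $x\chi_a=\chi_{a-1}+\chi_{a+1}$. For $G\in\QQ[x]$ let $\langle G\rangle$ be the coefficient of $\chi_1$ when $G$ is expanded in the basis $\chi_1,\chi_2,\dots$. The $\chi_a$ are orthonormal for the pairing $\langle GG'\rangle$, and
\begin{equation}
\label{catalan}
\langle x^{2m}\rangle=\frac{2^m(2m-1)!!}{(m+1)!}
\end{equation}
is the $m$-th Catalan number. Define
\[
D_h:=\sum_{a\geq1}\chi_a\,H^1_h(a)\in A^1(\Mbar_{h,1})[x],
\]
and
\[
\ell:=-x^{-1}+10x^{-3},\qquad e_0:=-x^{-3},\qquad e_j:=-\tbinom{j+1}{2}x^{-1}+2j(j-2)x^{-3}\quad(j\geq1).
\]
Note that $\ell+12e_0=e_1$.

\begin{prop}
\label{pointed}
For $h\geq1$ one has $D_h=x^h\Big(\ell\,\lambda+\sum_{j=0}^h e_j\,\beta_j\Big)$.
\end{prop}

\begin{proof}
For $h=3$, \eqref{codim} and $a\leq d$ leave only $(d,a)=(2,1)$ and $(3,3)$. In both cases the pointed curve determines the pencil. The cycles are therefore the hyperelliptic divisor and the Weierstrass divisor. Their classes (\cite{HM82}, \cite{Cuk89}) give
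\[
D_3=(9\lambda-\beta_0-3\beta_1-3\beta_2)+(x^2-1)(-\lambda-\beta_1-3\beta_2-6\beta_3),
\]
as required.

Let $\iota\colon\Mbar_{h-1,1}\to\Mbar_{h,1}$ attach a fixed two-pointed elliptic curve. Proposition \ref{splitting} and Lemma \ref{low}(iii) give
\[
\iota^*D_h=\sum_{a\geq1}(\chi_{a-1}+\chi_{a+1})H^1_{h-1}(a)=xD_{h-1}.
\]
The right-hand side of the statement obeys the same recursion, since $\iota^*\lambda=\lambda$ and $\iota^*\beta_j=\beta_j$ for all $j$. This settles $h=2$ and $h=1$. For $h\geq4$ it shows, by induction, that the two sides differ by a multiple of $\beta_h$.

Map $\Mbar_{0,4}$ to $\Mbar_{h,1}$ by attaching fixed tails of genera $1$, $1$ and $h-2$. On this curve $\beta_h$ has degree $-1$, and $D_h$ has degree $0$ by Proposition \ref{splitting} and Lemma \ref{low}(i). On the right-hand side, the three boundary points contribute $e_2+2e_{h-1}$ and the four markings contribute $-2e_1-e_{h-2}-e_h$. The sum vanishes because, for $j\geq1$, $e_j$ is a quadratic polynomial in $j$ without constant term. So the two sides agree.
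\end{proof}

\subsection{A bilinear form}

On the plane spanned by $x^{-1}$ and $x^{-3}$ put
\[
(G,G'):=c^{-1}\langle x^gGG'\rangle ,
\]
which makes sense since $g\geq6$. Formula \eqref{catalan} for $m=k-1,\,k-2,\,k-3$ gives
\begin{gather*}
(x^{-1},x^{-1})=96(g-3)(g-5),\qquad (x^{-1},x^{-3})=24g(g-5),\\
(x^{-3},x^{-3})=6g(g-2).
\end{gather*}
By bilinearity we obtain, for $i,j\geq1$,
\begin{equation}
\label{table}
\begin{gathered}
(x^{-1},\ell)=144(g-5)(g+2),\qquad (x^{-1},e_j)=-144(g-5)j(g-1-j),\\
(\ell,\ell)=72(3g^2+6g+20),\qquad (\ell,e_0)=-36g^2,\qquad (e_0,e_0)=6g(g-2),\\
(e_0,e_j)=36gj(g-j-3),\qquad (\ell,e_j)=72j\big((3g+10)(j+1)-3g^2\big),\\
(e_i,e_j)=72ij\big(5(i+1)(j+1)+3g(g-i-j-4)\big).
\end{gathered}
\end{equation}
By \eqref{forget} we have $\pi^*H^1_{g-1}=\langle D_{g-1}\rangle$. As $\pi^*$ is injective and $\langle x^{g-1}G\rangle=c\,(x^{-1},G)$, we recover the divisor class of Harris and Mumford:
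\begin{equation}
\label{HM}
H^1_{g-1}=144\,c\,(g-5)\Big((g+2)\lambda-\frac g6\,\delta_0-\sum_{i=1}^{k-1}i(g-1-i)\,\delta_i\Big).
\end{equation}

\section{The coefficients}
\label{coefficients}

We now prove Theorem \ref{main}. Put $\Omega:=c^{-1}H^2_g$, which lies in $R^2(\Mbar_g)$ by \eqref{taut}.

\subsection{Separating nodes}

Proposition \ref{splitting} and the orthonormality of the $\chi_a$ give
\[
\mu_h(H^2_g)=\sum_{a\geq1}H^1_h(a)\otimes H^1_{g-h}(a)=\langle D_h\otimes D_{g-h}\rangle .
\]
Hence, by Proposition \ref{pointed},
\begin{equation}
\label{muOmega}
\mu_h(\Omega)=(\ell,\ell)\,\lambda\otimes\lambda+\sum_{j\geq0}(\ell,e_j)\,\lambda\odot\beta_j+\sum_{i,j\geq0}(e_i,e_j)\,\beta_i\otimes\beta_j
\end{equation}
for all $h$. Part (i) of Proposition \ref{mixed} provides one class with these components, and part (ii) describes all the others. We conclude that
\begin{equation}
\label{shape}
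\begin{aligned}
\Omega={}&\tfrac12(\ell,\ell)\,\lambda^2+(\ell,e_0)\,\lambda\delta_0+\sum_{j=1}^{g-1}(\ell,e_j)\,\lambda^{(g-j)}+\sum_{\substack{0\leq i\leq j\\ i+j<g}}(e_i,e_j)\,\delta_{ij}\\
&+u\,\kappa_2+\sum_{i=0}^{g-1}w_i\,\omega^{(i)}+\sum_{i=1}^{k-1}t_i\,\theta_i,
\end{aligned}
\end{equation}
where
\begin{equation}
\label{wf}
w_i=f_i-\tfrac12(e_i,e_{g-i}),\qquad f_{g-i}=-f_i\qquad(1\leq i\leq g-1).
\end{equation}
By \eqref{table}, the first line of \eqref{shape} agrees with Theorem \ref{main}. It remains to find $f_i$, $u$, $w_0$ and $t_i$.

In the relations below, $1\leq i\leq k-1$, $j:=g-1-i$ and $p:=ij$. For such indices the last line of \eqref{table} gives
\begin{equation}
\label{values}
\begin{aligned}
(e_i,e_j)&=72p(5p-4g),\\
j(e_1,e_i)+i(e_1,e_j)&=72(3g-2)(g-5)p,\\
(e_1,e_i)+(e_1,e_j)&=144\big((3g-10)p-g(g-1)\big),\\
(e_{i+1},e_j)+(e_i,e_{j+1})&=144\big(5p^2-(2g+5)p-g(g-1)\big).
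\end{aligned}
\end{equation}

\subsection{An elliptic tail}
\label{tail}

Let $\varphi\colon\Mbar_{g-1,1}\to\Mbar_g$ attach a fixed elliptic tail, and put $T:=\pi_*\varphi^*\colon A^2(\Mbar_g)\to A^1(\Mbar_{g-1})$. By Proposition \ref{splitting} and Lemma \ref{low}(ii), $\varphi^*H^2_g=H^2_{g-1}(2)$. Then \eqref{forget} gives
\begin{equation}
\label{push}
T(\Omega)=(3g-4)\,c^{-1}H^1_{g-1}.
\end{equation}

We compute $T$ on the generators by the restriction rule. There are two kinds of terms for a boundary class.

In the first kind, the tail is absorbed by a vertex, which loses one from its genus and receives the marking. Such a term is killed by $\pi_*$ unless this vertex carries a class $\psi$, or becomes a three-pointed rational curve. In both cases the term pushes forward to a boundary divisor.

In the second kind, the tail is itself a vertex. This gives a factor $-\psi$ at the marking. If the vertex carrying the marking has genus $h$ and $n$ other half-edges, then $\pi_*\psi=2h-2+n$.

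Write $\delta_m=\delta_{g-1-m}$ on $\Mbar_{g-1}$ for $1\leq m\leq g-2$, and let $[\,\cdot\,]$ be $1$ or $0$ according to whether the condition inside holds. We find
\begin{align*}
T(\omega^{(m)})&=\delta_{m-1}-[m=g-1]\,\kappa_1 &&(2\leq m\leq g-1),\\
T(\delta_{lm})&=[l+m=g-1]\,\delta_l-[l=1]\,(2g-2m-3)\,\delta_m &&(1\leq l\leq m),
\end{align*}
and
\begin{gather*}
T(\kappa_2)=\kappa_1=12\lambda-\delta,\qquad T(\lambda^{(g-1)})=-(2g-4)\lambda,\\
T(\delta_{01})=-(2g-4)\delta_0,\qquad T(\omega^{(0)})=2\delta_0,\qquad T(\theta_1)=\delta_0 .
\end{gather*}
The remaining generators are sent to zero. Comparing the coefficients of $\lambda$ in \eqref{push}, and using \eqref{HM}, we get
\[
12(u-w_{g-1})-(2g-4)(\ell,e_1)=144(3g-4)(g-5)(g+2),
\]
that is,
\begin{equation}
\label{uw}
u-w_{g-1}=-12g(g+10).
\end{equation}
The coefficients of $\delta_i$ give
\begin{multline}
\label{deltai}
w_{i+1}+w_{j+1}-(u-w_{g-1})+(e_i,e_j)-(2j-1)(e_1,e_i)-(2i-1)(e_1,e_j)\\
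=-144(3g-4)(g-5)p.
\end{multline}
By \eqref{values} and \eqref{uw} this says $w_{i+1}+w_{j+1}=72p(2g-5p)+132g(g-2)$. Since $f_{j+1}=-f_i$, \eqref{wf} and the last line of \eqref{values} turn it into
\[
f_{i+1}-f_i=12\big(5g^2-16g-30\,i(g-1-i)\big).
\]
Together with $f_k=0$ and $f_{g-i}=-f_i$, this recursion has the unique solution
\[
f_i=6(g-2i)\big(10\,i(g-i)+g+10\big)\qquad(1\leq i\leq g-1).
\]
As $\frac12(e_i,e_{g-i})=36\,i(g-i)\big(5i(g-i)-7g+5\big)$, the numbers $w_1,\dots,w_{g-1}$ are those of Theorem \ref{main}. In particular $w_{g-1}=6g(g+10)$, and by \eqref{uw}
\[
u=-w_{g-1}=-6g(g+10).
\]

\subsection{Two points on a fixed curve}

Let $C$ be a general curve of genus $g-1$. Consider the fiber $C\times C$ of $\Mbar_{g-1,2}\to\Mbar_{g-1}$, mapped to $\Mbar_g$ by $\xi_0$. Covers of $\PP^1$ of genus $g-1$ and degree at most $k$ depend on at most $3g-7$ parameters, so $C$ is not a component of an admissible cover of degree $k$. Hence $\Omega$ has degree zero on this surface.

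Let $\Delta$ be the diagonal, let $K_1,K_2$ be the pull-backs of $K_C$, and put $N:=2g-4$. Then $\psi_s=K_s+\Delta$, so that
\[
\psi_s\Delta=0,\qquad \psi_s^2=N,\qquad \psi_1\psi_2=N(N+1).
\]
A second node appears only along $\Delta$, where a constant nodal rational tail is attached at a moving point of $C$. All the $\lambda$ classes vanish, and $\delta_{0,g-1}=-(\psi_1+\psi_2)\Delta=0$. The only generators of nonzero degree are
\[
\kappa_2=\psi_2^2=N,\qquad \omega^{(g-1)}=N,\qquad \omega^{(0)}=-(\psi_1+\psi_2)^2=-4(g-1)N.
\]
Since $u+w_{g-1}=0$, we obtain $w_0=0$.

\subsection{An elliptic bridge}

Map $\Mbar_{1,2}$ to $\Mbar_g$ by attaching fixed tails of genera $i$ and $j=g-1-i$. By Proposition \ref{splitting} and Lemma \ref{low}(i), the pull-back of $\Omega$ is zero.

Let $\Delta\cong\Mbar_{1,1}$ be the divisor where the two markings lie on a rational tail. On $\Mbar_{1,2}$ one has $\delta_0=12\lambda$ and
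\[
\lambda^2=\psi_s\Delta=0,\qquad \kappa_2=\psi_s^2=\psi_1\psi_2=\lambda\psi_s=\lambda\Delta=\tfrac1{24}.
\]
The only curve with two non-separating nodes consists of two rational components meeting twice, with one marking on each. It contributes $\frac12$ to $\theta_i$. Leaving aside $\omega^{(0)}$, whose coefficient is zero, the restriction rule gives the following nonzero degrees, multiplied by $24$:
\begin{gather*}
\kappa_2=\delta_{ij}=\lambda^{(1)}=\omega^{(1)}=1,\qquad \delta_{0,g-1}=\theta_i=12,\\
\lambda^{(i+1)}=\lambda^{(j+1)}=\omega^{(i+1)}=\omega^{(j+1)}=-1,\qquad \delta_{0i}=\delta_{0j}=-12.
\end{gather*}
Insert them in \eqref{shape}. Since $\ell+12e_0=e_1$, and $w_1+(e_1,e_{g-1})=-w_{g-1}$ by \eqref{wf}, we get
\[
12t_i+(u-w_{g-1})-w_{i+1}-w_{j+1}+(e_i,e_j)-(e_1,e_i)-(e_1,e_j)=0.
\]
Adding \eqref{deltai} removes all the unknowns except $t_i$:
\[
12t_i+2(e_i,e_j)-2j(e_1,e_i)-2i(e_1,e_j)=-144(3g-4)(g-5)p.
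\]
By \eqref{values}, $t_i=-12p(5p-6g+10)$. This completes the proof of Theorem \ref{main}. \qed

\section{The class in Edidin's basis}
\label{edidin}

Edidin's basis consists of $\kappa_1^2$, $\kappa_2$, $\delta_0^2$, $\delta_1^2$, $\lambda\delta_0$, $\lambda\delta_1$, $\lambda\delta_2$, the classes $\omega^{(2)},\dots,\omega^{(g-2)}$ and $\lambda^{(3)},\dots,\lambda^{(g-3)}$, and all the $\delta_{ij}$ and $\theta_i$. We write $A_\alpha$ for the coefficient of $\alpha$ in $\Omega$.

Put $A:=3k^2+3k+5$, so that $\lambda^2$ has coefficient $144A$ in \eqref{shape}. Squaring $\kappa_1=12\lambda-\delta$ and expanding $\delta^2$ by the restriction rule, we have
\[
144\lambda^2=\kappa_1^2-\delta_0^2+24\lambda\delta_0+\sum_{i=1}^{g-1}\big(24\lambda^{(i)}+\omega^{(i)}\big)-2\sum_{(i,j)\neq(0,0)}\delta_{ij}.
\]
After this substitution, six classes outside the basis remain. We remove them by \eqref{rels} and by
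\[
\lambda^{(g-j)}=\lambda\delta_j-\lambda^{(j)}\quad(j=1,2),\qquad \omega^{(g-1)}=2\delta_{11}-\delta_1^2-\omega^{(1)}.
\]
The coefficients of $\kappa_2$, $\delta_{00}$ and $\theta_i$ do not change, and
\begin{gather*}
A_{\kappa_1^2}=-A_{\delta_0^2}=A,\qquad A_{\delta_1^2}=-w_{g-1}-A,\qquad A_{\omega^{(i)}}=w_i+A,\\
A_{\lambda\delta_j}=(\ell,e_j)+24A\quad(j=0,1,2),\qquad A_{\lambda^{(i)}}=(\ell,e_{g-i})+24A.
\end{gather*}
For $(i,j)\neq(0,0)$ we get $A_{\delta_{ij}}=(e_i,e_j)-2A$, with four exceptions:
\begin{align*}
A_{\delta_{11}}&=(e_1,e_1)+2w_{g-1},\\
A_{\delta_{1,g-2}}&=(e_1,e_{g-2})+\tfrac15(\ell,e_{g-2}-e_2)-2A,\\
A_{\delta_{0,g-2}}&=(e_0,e_{g-2})+\tfrac1{10}(\ell,e_{g-2}-e_2)-2A,\\
A_{\delta_{0,g-1}}&=(e_0,e_{g-1})+\tfrac1{12}\big((\ell,e_{g-1}-e_1)+w_1-w_{g-1}\big)-2A\\
&=-\tfrac1{12}(\ell,e_1)-\tfrac16w_{g-1}-2A.
\end{align*}
Here $(\ell,e_{g-2}-e_2)=72(g-4)(13g+10)$. Inserting \eqref{table} and $g=2k$, we arrive at the main theorem of \cite{Tar13}.

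\begin{thm}[Tarasca]
Let $k\geq3$. Then $\big[\Mbar^1_{2k,k}\big]_Q=c\sum_\alpha A_\alpha\,\alpha$ in $R^2(\Mbar_{2k})$, where $\alpha$ runs over Edidin's basis, $c=2^{k-6}(2k-7)!!/(3\cdot k!)$, and
\begin{align*}
A_{\kappa_1^2}=-A_{\delta_0^2}&=3k^2+3k+5,\\
A_{\kappa_2}&=-24k(k+5),\\
A_{\delta_1^2}&=-(27k^2+123k+5),\\
A_{\lambda\delta_0}&=24(-3k^2+3k+5),\\
A_{\lambda\delta_1}&=24(-33k^2+39k+65),\\
A_{\lambda\delta_2}&=24(-69k^2+111k+185),\\
A_{\omega^{(i)}}&=-180i^4+120i^3(6k+1)-36i^2(20k^2+24k-5)\\
&\qquad+24i(52k^2-16k-5)+27k^2+123k+5,\\
A_{\lambda^{(i)}}&=24\big(6i^2(3k+5)-6i(6k^2+23k+5)+159k^2+63k+5\big),\\
A_{\theta_i}&=-12i\big(5i^3+i^2(10-20k)+i(20k^2-8k-5)\\
&\qquad-24k^2+32k-10\big),\\
A_{\delta_{00}}&=24k(k-1),\\
A_{\delta_{11}}&=48(19k^2-49k+30),\\
A_{\delta_{1,2k-2}}&=\tfrac25\big(3k(859k-2453)+2135\big),\\
A_{\delta_{0,2k-2}}&=\tfrac25\big(3k(187k-389)-745\big),\\
A_{\delta_{0,2k-1}}&=2(31k^2-49k-65).
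\end{align*}
For $1\leq j\leq 2k-3$ one has
\[
A_{\delta_{0j}}=2\big((72j-3)k^2-3(12j^2+36j+1)k-5\big),
\]
and for $i\geq1$ and $2\leq j\leq 2k-3$ one has
\[
A_{\delta_{ij}}=2\big(3k^2(144ij-1)-3k(72ij(i+j+4)+1)+180\,i(i+1)j(j+1)-5\big).
\]
\end{thm}

\section{Two checks}

\subsection{An unused relation}
In \S\ref{tail} we did not compare the coefficients of $\delta_0$ in \eqref{push}. They give
\[
2w_0+t_1-(u-w_{g-1})-(2g-4)(e_0,e_1)=-24g(3g-4)(g-5),
\]
that is, $2w_0+t_1=12g(g-2)$. The values found in \S\ref{coefficients} satisfy this relation.

\subsection{Genus ten}
Join a moving point on a fixed curve of genus $i$ to a moving point on a fixed curve of genus $g-i$. By \eqref{muOmega}, the class of $\Mbar^1_{2k,k}$ has degree $c\,(2i-2)(2g-2i-2)\,(e_i,e_{g-i})$ on the resulting surface. For $g=10$ one has $c=1/240$, and the degrees for $i=2$ and $i=3$ are $2016$ and $12096$. These agree with the numbers in \cite[\S3]{FT16}.

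\end{document}
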